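\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,esint}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathbf Y}
\newcommand{\tilt}{\mathbf t}
\newcommand{\ex}{\mathbf e}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\s}{\sigma}
\renewcommand{\l}{\lambda}
\renewcommand{\k}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\cc}{\subset\subset}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spt}{\mathrm{spt}\,}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\mres}{\llcorner}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
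\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The convex hull property at small volumes]{The convex hull property and interior collapsing\\ for soap films of small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the capillarity model for soap films, King, Maggi and Stuvard proved that a minimizer lies in the convex hull of its wire frame if it has a collapsed part outside the liquid. We remove this hypothesis at small volumes, in every dimension: each generalized minimizer of volume $\e$ has pressure at most $C\e$, and lies within distance $C\e$ of the convex hull of the core of the wire. Both rates are optimal. In ambient dimension at most seven we also show that films of small volume never collapse inside the liquid, so that collapsing of any kind forces a non-positive pressure. An example shows that some restriction on the volume is necessary.

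\medskip
\textsc{Keywords:} convex hull property, capillarity, collapsing, Plateau's problem.

\textsc{AMS Math Subject Classification:} 49Q05 (primary), 53A10, 49Q20.
\end{abstract}

\maketitle

\section{Introduction}

The {\bf soap film capillarity model} of \cite{MSS,KMS1} describes a film as a region of given volume $\e$ whose boundary spans a wire frame $W\subset\R^{n+1}$ and has least area. Opposite faces of a minimizing sequence may come together, so a {\it generalized minimizer} is a pair $(K,E)$. Here $E$ is the liquid, whose boundary has constant mean curvature (or pressure) $\l$, and $K$ is the union of that boundary with a {\bf collapsed} minimal surface, which is counted twice. King, Maggi and Stuvard proved in \cite{KMS2} that if some of the collapsed surface lies outside the liquid, then $\l\le0$ and $K\subset\conv(W)$. This leaves out the minimizers which do not collapse and those which collapse inside the liquid. We prove that:
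\begin{enumerate}
\item[(i)] for small $\e$, {\it every} generalized minimizer lies in $\conv(W)$. In fact $\l\le C\e$, and the film lies within distance $C\e$ of the convex hull of the core of the wire (Theorems \ref{thm main} and \ref{thm pressure});
\item[(ii)] for small $\e$ and $n\le6$, nothing collapses inside the liquid, so {\it every} collapsed minimizer has $\l\le0$ (Theorem \ref{thm interior});
\item[(iii)] without a restriction on $\e$, a collapsed minimizer can have $\l>0$ and leave $\conv(W)$ (Theorem \ref{thm example}).
\end{enumerate}

The closest earlier result to (i) is due to Bevilacqua, Stuvard and Velichkov \cite{BSV}. When $W$ is a thin neighborhood of an $(n-1)$-sphere embedded in a hyperplane, they describe the minimizer completely and obtain $0<\l\le C\e$, using planes and spheres as barriers. For general wires, the exterior collapsed region is studied in \cite{KMS3}. Maggi, Novack and Restrepo \cite{MNR1} prove sharp regularity for a variant of the model in which the liquid itself, and not only its boundary, may be used to span the wire. Interior collapsing is absent from that variant by design, and it is suspected in \cite{Nov} that the two models agree at small volumes. The wetting of Plateau singularities is the subject of \cite{MNR2}.

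In the original model two portions of liquid cannot in general be merged without losing the spanning property, so the theory of \cite{MNR1} is not available. Our main tool is a replacement for it near double planes (Theorem \ref{thm sheets}). We rearrange the film along lines in many directions, and the energy saved drives an iteration which shows that the film consists of two Lipschitz graphs. The pressure bound is then a non-degeneracy estimate for the thickness of the film.

\medskip

Section \ref{sec statements} recalls the model and states the results. Sections \ref{sec labels} and \ref{sec sheets} contain the comparison and regularity arguments. Theorems \ref{thm pressure}, \ref{thm hull}, \ref{thm interior} and \ref{thm example} are proved, in this order, in sections \ref{sec pressure}--\ref{sec example}.

\section{Statements}\label{sec statements}

\subsection{Notation} We work in $\R^{n+1}$, $n\ge2$, and write $z=(x,y)\in\R^n\times\R$ and $\pi(z)=x$. Open balls are $B_r(z)\subset\R^{n+1}$ and $D_r(x)\subset\R^n$, the center being omitted when it is the origin, and $\om_n$ is the measure of $D_1$. The closed $t$-neighborhood of a set $A$ is $I_t(A)$, and $\pa^*A$ is its reduced boundary. A {\bf smooth point} of a closed set is one near which the set is a smooth hypersurface. For standard facts of Geometric Measure Theory we refer to \cite{AFP,Mag,Sim}.

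\subsection{The soap film capillarity model} Let $W$ be compact and $\Om=\R^{n+1}\setminus W$. Let $\C$ be a non-empty family of smooth embedded loops in $\Om$, closed under homotopy in $\Om$. A relatively closed set $S\subset\Om$ is {\bf spanning} if it meets every loop of $\C$, and $\ell$ is the infimum of $\H^n(S)$ among spanning sets. As in \cite[Section 5]{KMS2}, we assume throughout that
\begin{enumerate}
\item[(A1)] $\ell<\infty$;
\item[(A2)] $\pa W=\pa\Om$ is a $C^2$ hypersurface;
\item[(A3)] $\R^{n+1}\setminus I_t(W)$ is connected for all small $t>0$.
\end{enumerate}
By (A1), no loop of $\C$ is contractible. Also $\ell>0$, since a spanning set meets all the parallel loops in a tube around a loop of $\C$. We fix a compact set $\Gamma$ and $\de>0$ with
\[
W=I_\de(\Gamma),\qquad\mbox{so that}\qquad\conv(W)=I_\de(\conv(\Gamma)),
\]
and call $\Gamma$ the {\bf core} of the wire. This is no restriction: one can always take $\Gamma=\{\dist(\cdot,\Om)\ge\de\}$ with $\de$ small. In the physical case $\Gamma$ is a curve.

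The capillarity problem is
\[
\psi(\e)=\inf\big\{\H^n(\Om\cap\pa E):\mbox{$E\subset\Om$ open, $\pa E$ $\H^n$-rectifiable, $|E|=\e$, $\Om\cap\pa E$ spanning}\big\}.
\]
Let $\KK$ be the class of pairs $(K,E)$ such that $K$ is spanning and $\H^n$-rectifiable, $E\subset\Om$ is open, and $\Om\cap\cl(\pa^*E)=\Om\cap\pa E\subset K$. For such a pair we set
\[
\mu=\H^n\mres(\Om\cap\pa^*E)+2\,\H^n\mres(K\setminus\pa^*E),\qquad\F(K,E)=\mu(\Om).
\]
The pair is a {\bf generalized minimizer} of $\psi(\e)$ if $|E|=\e$, $\F(K,E)=\psi(\e)$, and some minimizing sequence satisfies $E_j\to E$ in $L^1$ and $\H^n\mres(\Om\cap\pa E_j)\weakstar\mu$. It is {\bf collapsed} if $K\setminus\pa E\ne\emptyset$, {\bf exteriorly collapsed} if $K\setminus\cl E\ne\emptyset$, and {\bf interiorly collapsed} if $K\cap E\ne\emptyset$.

We use the following results of King, Maggi and Stuvard. They hold under (A1)--(A3) by \cite[Section 5]{KMS2}.

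\begin{theorem}\label{thm KMS}
{\rm (a) \cite[Theorems 1.4 and 1.9]{KMS1}.} Generalized minimizers exist for every $\e>0$. The function $\psi$ is lower semicontinuous, $\psi(\e)\le2\ell+C\e^{n/(n+1)}$, and $\psi(\e)\to2\ell$ as $\e\to0$. Along a subsequence of any $\e_j\to0$, generalized minimizers satisfy $\mu_j\weakstar2\,\H^n\mres S$ in $\Om$ for a minimizer $S$ of $\ell$.

{\rm (b) \cite[Theorem 1.6]{KMS1}.} For every generalized minimizer there is $\l\in\R$ such that
\begin{equation}\label{EL}
\int\Div^KX\,d\mu=\l\int_{\Om\cap\pa^*E}X\cdot\nu_E\,d\H^n
\end{equation}
for all $X\in C^1_c(\R^{n+1};\R^{n+1})$ tangent to $\pa W$. Smooth points are dense in $K$, the hypersurface $\Om\cap\pa^*E$ is smooth with mean curvature $\l$, and $K\setminus\pa E$ is minimal at its smooth points.

{\rm (c) \cite[Lemmas 3.1 and 3.2]{KMS2}, with the semicontinuity of $\psi$.} If $(K',E')\in\KK$, $|E'|>0$, and smooth points are dense in $K'$, then $\psi(|E'|)\le\F(K',E')$.

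{\rm (d) \cite[Theorems 2.6 and 2.8]{KMS2}.} An exteriorly collapsed generalized minimizer has $\l\le0$ and $K\subset\conv(W)$.
\end{theorem}

By (b) and the monotonicity formula, $K=\Om\cap\spt\mu$, the density of $\mu$ is at least one on $K$, and $K$ and $E$ are bounded.

\subsection{Main results}

\begin{theorem}[Convex hull property]\label{thm main}
There are $\e_0,C>0$, depending only on $\Gamma$, $\de$ and $\C$, such that every generalized minimizer $(K,E)$ of $\psi(\e)$ with $\e<\e_0$ satisfies
\[
K\cup E\subset I_{C\e}(\conv(\Gamma))\subset\conv(W).
\]
\end{theorem}

Theorem \ref{thm main} follows at once from the next two statements.

\begin{theorem}\label{thm pressure}
There are $\e_0,C>0$ such that every generalized minimizer of $\psi(\e)$ with $\e<\e_0$ has $\l\le C\e$.
\end{theorem}

\begin{theorem}\label{thm hull}
Let $(K,E)$ be a generalized minimizer of $\psi(\e)$. If $\l\le0$, and in particular if $(K,E)$ is exteriorly collapsed, then $K\cup E\subset\conv(\Gamma)$. Moreover, there are $\l_0,C>0$ such that $K\cup E\subset I_{C\l}(\conv(\Gamma))$ whenever $\e\le1$ and $0<\l\le\l_0$.
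\end{theorem}

\begin{remark}
The rates are optimal. If $\Gamma$ lies in a hyperplane and $E\subset I_t(\conv(\Gamma))$ with $t\le1$, then $t\ge c\,\e$. By Theorem \ref{thm hull}, for every such wire $\l\ge c\,\e$ when $\e$ is small.
\end{remark}

\begin{theorem}[No interior collapsing]\label{thm interior}
Assume either that $n\le6$, or that
\begin{equation}\label{A4}
\mbox{each minimizer $S$ of $\ell$ has a neighborhood $I_\eta(S)$, $\eta>0$, containing no loop of $\C$.}
\end{equation}
Then there is $\e_0>0$ such that every generalized minimizer of $\psi(\e)$ with $\e<\e_0$ has $K\cap E=\emptyset$. Hence, if it is collapsed, then $\l\le0$ and $K\cup E\subset\conv(\Gamma)$.
\end{theorem}

Condition \eqref{A4} is assumption (A4) of \cite{KMS2}, imposed on all minimizers. It fails, for instance, when $S$ is a M\"obius band whose central loop belongs to $\C$. We do not know whether it can be dropped when $n\ge7$. It plays no role in Theorems \ref{thm main}, \ref{thm pressure} and \ref{thm hull}.

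\begin{theorem}\label{thm example}
For every $n\ge2$ there are $W$ and $\C$ satisfying (A1)--(A3), and $\e>0$, such that every generalized minimizer of $\psi(\e)$ is interiorly collapsed, has $\l>0$, and satisfies $K\not\subset\conv(W)$.
\end{theorem}

\section{Labellings and competitors}\label{sec labels}

We describe a film locally through the components of its complement, as is done in \cite{MNR1}. Fix two disjoint countably infinite sets, the {\bf air labels} and the {\bf liquid labels}. Let $d$ be the metric equal to $1$ on pairs of different type and to $2$ on distinct labels of the same type. A {\bf labelling} of an open set $G$ is a map $p$ from $G$ to the labels whose level sets, the {\bf chambers}, form a Caccioppoli partition \cite[Section 4.4]{AFP}. We write $E_p$ for the union of the liquid chambers, $J_p$ for the union of the interfaces, $d_p$ for the distance between the two traces of $p$ on $J_p$, and
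\[
\mu_p=d_p\,\H^n\mres J_p.
\]
Since $\mu_p$ is the least upper bound of the measures $|D(d(p,i))|$ over all labels $i$, it is lower semicontinuous on open sets under convergence in measure. Gluing two labellings along a hypersurface costs at most twice the area of the set where their traces differ.

Let $(K,E)$ be a generalized minimizer. The {\bf canonical labelling} of a bounded open set $G\subset\Om$ gives distinct labels to the components of $G\setminus K$, the liquid ones going to the components contained in $E$. A {\bf patch} is a bounded open set $A$ such that $A\cap\Om$ is a simply connected Lipschitz domain. The next lemma is a local analogue, for $\psi$, of the relaxation theorem in \cite{Nov}.

\begin{lemma}\label{lem compare}
Let $A$ be a finite union of patches with disjoint closures, and let $p$ be the canonical labelling of $G=A\cap\Om$. Then $\mu_p=\mu\mres G$, and $\mu_p(G)\le\mu_q(G)$ for every labelling $q$ with $\{q\ne p\}\cc A$ and $|E_q|=|E_p|$.
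\end{lemma}

\begin{proof}
Clearly $\mu_p\le\mu\mres G$. Merging labels of the same type does not increase $\mu_q$. Hence, by the density of polyhedral partitions \cite{BCG}, there are labellings $q_j$ with finitely many values and polyhedral interfaces such that $q_j\to q$ in measure and $\mu_{q_j}(G)\to\mu_q(G)$. By the coarea formula, after passing to a subsequence, there is a smooth open set $O$ with $\{q\ne p\}\cc O\cc A$ such that $\pa O$ meets $K$ and each $J_{q_j}$ in $\H^n$-null sets, and such that
\[
N_j=\big\{z\in\Om\cap\pa O\setminus(K\cup\cl J_{q_j}):q_j(z)\ne p(z)\big\}
\]
has $\H^n(N_j)\to0$. The set $N_j$ is open in $\pa O$, and its relative boundary in $\Om$ is $\H^n$-null. Let
\[
K_j=\Om\cap\big(\cl(K\setminus\cl O)\cup\cl(J_{q_j}\cap O)\cup\cl N_j\big).
\]
Smooth points are dense in each of these three sets, and thus in $K_j$. The labelling equal to $q_j$ in $O$ and to $p$ outside has a representative which is locally constant on $G\setminus K_j$.

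We claim that $K_j$ is spanning. Suppose that $\gamma\in\C$ misses $K_j$, and take $O\cc O'\cc A$. Since $\gamma$ is not contractible, it is not contained in $G$. Finitely many arcs of $\gamma\cap O'$ meet $\cl O$. The two endpoints of such an arc have the same label, so they lie in the same component of $G\setminus K$. Replace the arc by a path in that component. By simple connectedness, the new loop is homotopic to $\gamma$, and it misses $K$. As $n\ge2$, it can be made smooth and embedded, which is a contradiction.

Let $E_j$ be the largest open subset of $\Om$ which agrees a.e. with $(E\setminus O)\cup(E_{q_j}\cap O)$. Then $(K_j,E_j)\in\KK$ and $|E_j|\to\e$. By Theorem \ref{thm KMS}(a) and (c),
\[
\mu(\Om)=\psi(\e)\le\liminf_j\F(K_j,E_j)\le\mu(\Om\setminus O)+\mu_q(G\cap O).
\]
Taking $q=p$ and letting $O$ exhaust $A$ gives $\mu_p=\mu\mres G$. The inequality for general $q$ then follows.
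\end{proof}

Points near the wire are treated by reflection. Let $H=\{x_1>-h\}$ with $0\le h\le\infty$, and let $R$ be the reflection across the {\bf mirror} $\pa H$. Thus $|Rz|\le|z|$ for $z\notin H$. A labelling $p$ of $B_1$ is {\bf even} if $p=p\circ R$ on $B_1\setminus H$, and in that case $\mu_p(\pa H)=0$. If $\{q\ne p\}\cc B_1$, let $q^R$ be equal to $q\circ R$ on $R(B_1\setminus H)$ and to $p$ elsewhere. Then
\begin{equation}\label{halves}
\mu_p(B_1)-\mu_q(B_1)\le(\mu_p-\mu_q)(B_1\cap H)+(\mu_p-\mu_{q^R})(B_1\cap H).
\end{equation}

\begin{definition}
For $\k\in[0,1]$, a {\bf $\k$-film} is an even labelling $p$ of $B_1$ such that:
\begin{enumerate}
\item[(F1)] $\mu_p(B_r\cap H)\le(1+\k r)\,\mu_q(B_r\cap H)$ if $r\le1$, $\{q\ne p\}\cc B_r$ and $|E_q\cap H|=|E_p\cap H|$;
\item[(F2)] $|\int\Div^{J_p}X\,d\mu_p|\le\k\int(|X|+|z|\,|\nabla X|)\,d\mu_p$ for all $X\in C^1_c(B_1;\R^{n+1})$;
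\item[(F3)] $\mu_p(B_s(z))\ge c_ns^n$ if $z\in\spt\mu_p$ and $B_s(z)\subset B_1$.
\end{enumerate}
Here $c_n>0$ is a small dimensional constant.
\end{definition}

If $p$ is a $\k$-film and $r\le1$, then $p(r\,\cdot)$ is a $\k r$-film. Testing (F2) with radial fields shows, as usual, that
\begin{equation}\label{mono}
e^{C(n)\k r}\,r^{-n}\mu_p(B_r)\quad\mbox{is non-decreasing in $r\in(0,1)$.}
\end{equation}

Generalized minimizers give rise to films in two ways. First, let $B_r(z)\subset\Om$, and let $p$ be the canonical labelling of a patch containing $B_r(z)$. Then $p(z+r\,\cdot)$ satisfies (F1) with $\k=0$ and $h=\infty$. If $|\l|r\le1$, it is a $|\l|r$-film by \eqref{EL}.

Second, let $z\in K$ be close to $W$, and let $h=\dist(z,W)$. Choose coordinates in which $z=0$ and, locally, $\Om=\{x_1>-h+\phi\}$, where $\phi=\phi(x_2,\dots,x_n,y)$ is $C^2$ and vanishes at $0$ with its gradient. The map $\Psi={\rm id}+\phi\,e_1$ preserves volume, and $|\nabla\Psi(z')-{\rm Id}|\le C|z'|$, $|\nabla^2\Psi|\le C$. If $z$ is not close to $W$ we take $\phi=0$ and $h=\infty$. Let $p$ be the canonical labelling of $\Om\cap\Psi(B_r)$, and let $p_{z,r}$ be the even extension of $p\circ\Psi(r\,\cdot)$ from $B_1\cap\{x_1>-h/r\}$ to $B_1$. Then, for a constant $C_W$,
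\begin{equation}\label{chart}
\mbox{$p_{z,r}$ is a $\k$-film whenever $\k=C_W(1+|\l|)\,r\le1$.}
\end{equation}
Indeed, (F1) follows from Lemma \ref{lem compare}. For (F2), add to $X$ its mirror image, push the resulting tangential field forward by $\Psi(r\,\cdot)$, and use \eqref{EL}; this is in the spirit of \cite{GJ}. Finally, (F3) follows from \eqref{mono} applied in the charts centered at the other points of $K$. In the same way, if $\e\le1$ and $|\l|\le1$, then
\begin{equation}\label{density}
c\,s^n\le\mu(B_s(z))\le C s^n\qquad\mbox{for all $z\in K$ and $s\le s_0$,}
\end{equation}
with $c$, $C$, $s_0$ depending only on $W$ and $\C$.

A {\bf minimal partition} is a labelling with air labels only which minimizes $\mu_p$ among such labellings, under compactly supported changes.

\begin{lemma}\label{lem compact}
Let $p_j$ be even labellings of $B_1$ satisfying (F1) with $\k_j\to0$. Assume that $\sup_j\mu_{p_j}(B_1)<\infty$ and $|E_{p_j}|\to0$. Then, up to a subsequence and to permutations of the air labels, $p_j$ converges in measure to an even minimal partition $p$, and $\mu_{p_j}\weakstar\mu_p$ in $B_1$.
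\end{lemma}

\begin{proof}
Convergence in measure follows from \cite[Theorem 4.19]{AFP}. Let $q$ have only air labels, with $\{q\ne p\}\cc B_s\cc B_1$. For a.e.\ such $s$, along a subsequence, gluing $q$ in $B_s$ to $p_j$ outside costs $o(1)$. The glued labelling has less liquid than $p_j$ on each side of the mirror, and a vanishing ball restores the volume at cost $o(1)$. By (F1) and \eqref{halves}, $\limsup_j\mu_{p_j}(B_s)\le\mu_q(B_s)$. Together with lower semicontinuity, this proves both assertions.
\end{proof}

\section{Regularity near double planes}\label{sec sheets}

Fix two air labels $\ominus$ and $\oplus$. For a labelling $p$, let $U^-$ and $U^+$ be the corresponding chambers, and let $\chi=1_{U^+}-1_{U^-}$. A point of $J_p$ is {\bf ordered} if its two labels are $(\ominus,\oplus)$, $(\ominus,i)$ or $(i,\oplus)$, with $i$ liquid. At an ordered point, $\nu$ is the normal pointing from the first label to the second, and $\vartheta$ is the angle between $\nu$ and $e_{n+1}$. At the other points of $J_p$, $\nu$ is either normal and $\vartheta=\pi$. We have $D\chi=\nu\,\mu_p$ on the ordered points, and $|D\chi|\le\mu_p/2$ on the others. Hence
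\begin{equation}\label{xi}
\xi_p:=\mu_p-D_y\chi\ge\tfrac14(1-\cos\vartheta)\,\mu_p,\qquad\cos\theta\,\mu_p\le D_y\chi+2\,\mu_p\mres\{\vartheta>\theta\}
\end{equation}
for $\theta\in(0,\pi/2)$. By slicing, $D_y\chi(B_s(z))\le2\om_ns^n$. We set
\begin{align*}
\tilt(\theta,r)&=r^{-n}\mu_p(B_r\cap\{\vartheta>\theta\}),\\
\ex(p;B_r(z))&=r^{-n}\xi_p(B_r(z))+r^{-n-1}\int_{B_r(z)}|\chi-{\rm sign}(y-z\cdot e_{n+1})|.
\end{align*}

\begin{theorem}\label{thm sheets}
There is $\de_1(n)>0$ with the following property. Let $(K,E)$ be a generalized minimizer, let $B_r\subset\Om$, and let $p$ be the canonical labelling of a patch containing $B_r$. If $|\l|r+\ex(p;B_r)\le\de_1$, then there are $1$-Lipschitz functions $u^-\le u^+$ from $D_{r/4}$ to $(-r/8,r/8)$ such that, in $D_{r/4}\times(-r/4,r/4)$, the set $K$ is the union of their graphs, $U^-$ is the region below $u^-$, $U^+$ is the region above $u^+$, and $E$ is the region between them.
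\end{theorem}

A result of this type for stationary varifolds, under a topological hypothesis, is proved in \cite{BMW}. Our argument uses minimality instead. It combines a multi-phase version of the classical rearrangement of a set into a subgraph \cite[Chapter 14]{Giu} with an iteration of De Giorgi type on the tilt; an iteration of this type is used for stable hypersurfaces in \cite{Bel}.

\subsection{Rearranging the columns} Let $D\subset\R^n$ be a disk and $I=(-T,T)$. Let $p$ be a labelling of $Q=D\times I$ which equals $\ominus$ near the bottom and $\oplus$ near the top. For a.e.\ $x$, the restriction of $p$ to the column $\{x\}\times I$ has finitely many jumps, which are the points of $J_p$ on that column. Let $N(x)\ge2$ be the sum of $d_p$ over them. If $N(x)=2$, the column reads $\ominus,\oplus$ or $\ominus,i,\oplus$ with $i$ liquid. Set
\[
\B=\{N>2\},\qquad\beta=\mu_p\big((\B\times I)\cup\{\nu\cdot e_{n+1}=0\}\big).
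\]
Let $u_i(x)$ be the length occupied in the column by the label $i$, and let $u(x)$ be the length occupied by the liquid. For liquid $i$, define
\[
m=-T+u_\ominus+u/2,\qquad w_i=(u_i-u/2)^+,\qquad w=\sum_iw_i.
\]
At most one $w_i(x)$ is positive, and $2w\le u$. For $\tau\in[0,1]$, let $p^\tau$ be equal to $\ominus$ on $\{y<m-\tau w\}$, to $i$ on $\{|y-m|<\tau w_i\}$, and to $\oplus$ on $\{y>m+\tau w\}$. The following facts are immediate:
\begin{itemize}
\item $p^1=p$ on the columns with $N=2$;
\item in each column, $p^\tau$ has at most $\tau u$ of liquid, and differs from $p^1$ on a length at most $(1-\tau)u$;
\item $|\{p^1\ne q^1\}|\le C\,|\{p\ne q\}|$ for any two such labellings.
\end{itemize}
We write $\Phi(v)=\sqrt{1+|v|^2}$, and $\A(f)$ for the area measure $|(Df,dx)|$ of $f\in BV(D)$.

\begin{lemma}\label{lem rearr}
Each $p^\tau$ is a labelling, and there is a function $g\ge0$ on $D$ such that
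\begin{equation}\label{gain}
\pi_\#\mu_{p^\tau}\le\pi_\#\mu_p-g\,dx,\qquad\Big(\int_{D'}(N-2)\Big)^2\le6\beta\int_{D'}g
\end{equation}
for all $\tau\in[0,1]$ and all Borel sets $D'\subset D$. Moreover, $Z=\{p\ne p^1\}$ satisfies $|Z|\le T\beta$ and $P(Z;Q)\le2\beta$.
\end{lemma}

\begin{proof}
Let $a\ge N$ be the density of the absolutely continuous part of $\pi_\#\mu_p$, and let $g=(N-2)^2/(6a)$. Since $\int_\B a\le\beta$, the second inequality in \eqref{gain} is the Cauchy--Schwarz inequality.

Fix a liquid label $i$. Let $A=U^-\cup\{p=i\}$ and $A'=U^-\cup(E_p\setminus\{p=i\})$. Checking the possible pairs of labels gives $|D1_A|+|D1_{A'}|\le\mu_p$. The columns of $A$ and $A'$ have lengths $T+f_i$ and $T+f_i'$, where
\[
f_i=m+(u_i-u/2),\qquad f_i'=m-(u_i-u/2).
\]
Let $N_A\ge1$ count the jumps of $1_A$ in a column, and let $a_A\le a$ be the density of $\pi_\#|D1_A|$. We have $|(Df_i,N_A\,dx)|\le\pi_\#|D1_A|$. So the singular part of $Df_i$ is bounded by that of $\pi_\#|D1_A|$, and
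\[
\Phi(\nabla f_i)\le\sqrt{a_A^2-(N_A^2-1)}\le a_A-\frac{(N_A-1)^2}{2a}.
\]
The same holds for $A'$. The projection of $\mu_p-|D1_A|-|D1_{A'}|$ has density at least $N''=N-N_A-N_{A'}$, and $N''\ge(N'')^2/a$. Since $(N_A-1)+(N_{A'}-1)+N''=N-2$, we obtain
\begin{equation}\label{two graphs}
\A(f_i)+\A(f_i')\le\pi_\#\mu_p-g\,dx\qquad\mbox{for every liquid $i$.}
\end{equation}

Now mollify the functions $u_i$ with a kernel $\varrho$, and construct $m$, $w$ and $p^\tau$ from the mollified functions. Then $m$ and $w$ are locally Lipschitz, the sets $\{w_i>0\}$ are open and disjoint, and the projected energy has density
\[
\Phi(\nabla m+\tau\nabla w)+\Phi(\nabla m-\tau\nabla w).
\]
By convexity this is non-decreasing in $\tau$. For $\tau=1$ it equals $\Phi(\nabla f_i*\varrho)+\Phi(\nabla f_i'*\varrho)$ on $\{w_i>0\}$, and it is at most this quantity, for any $i$, a.e.\ on $\{w=0\}$. By Jensen's inequality and \eqref{two graphs}, it is at most $(\pi_\#\mu_p-g\,dx)*\varrho$. Letting $\varrho$ tend to a Dirac mass and using lower semicontinuity gives the first inequality in \eqref{gain}.

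Finally, $Z\subset\B\times I$ up to a null set, and $|\B|\le\beta/2$. Up to $\H^n$-null sets, $\pa^*Z$ lies in $J_p\cup J_{p^1}$ and projects into $\B\cup D''$, where $D''$ is Lebesgue null. By \eqref{gain}, $P(Z;Q)\le2\mu_p((\B\cup D'')\times I)\le2\beta$.
\end{proof}

\subsection{Decay of the tilt} By Allard's theorem \cite[Section 24]{Sim}, there are $\eta_*,c_*\in(0,1/2)$ such that the following holds. If $z\in K$, $B_r(z)\subset\Om$, $|\l|r\le\eta_*$ and $\mu(B_r(z))\le(1+\eta_*)\om_nr^n$, then $K\cap B_{c_*r}(z)$ is a connected $C^1$ graph whose normal oscillates by less than $1/100$. Fix $\theta_*\in(0,1/100)$ with $(1+\eta_*)\cos\theta_*>1$. In this subsection constants depend only on $n$. Note that the mirror contains the direction $e_{n+1}$.

\begin{lemma}\label{lem step}
There are $\alpha,b_0\in(0,1)$ with the following property. Let $0<b\le b_0$, $0<\theta\le\theta_*$, $l=b^{1/(2n+3)}$ and $\s=b^\alpha$. If $p$ is a $b^2$-film with
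\[
\tilt(\theta,1)\le b,\qquad\mu_p(B_l)\ge(1+\eta_*)\om_nl^n,
\]
then $\tilt(\theta+\s,\s^2)\le b^{1+\alpha}$.
\end{lemma}

\begin{proof}
We write $X\lesssim X'$ if $X\le\s^{-k}X'$ for some $k$ depending on $n$ but not on $\alpha$. We shall choose $\alpha$ small and then $b_0$ small; in particular, $l\le\s^2$. By \eqref{xi}, $\mu_p(B_r)\le Cr^n$ for $l\le r\le1$.

\medskip

\noindent{\it Step one}: We show that, in $B_{3/4}$,
\begin{equation}\label{cones}
p=\oplus\ \mbox{ on }\{y>|x|\tan\theta+4l\},\qquad p=\ominus\ \mbox{ on }\{y<-|x|\tan\theta-4l\}.
\end{equation}
Test \eqref{xi} with a radially non-increasing cut-off $\varphi$ between $B_l$ and $B_{(1+c)l}$. Since $\int(\pa_y\varphi)^+\le\om_n(1+c)^nl^n$, we find
\[
(1+\eta_*)\cos\theta\;\om_nl^n\le\frac{2}{c\,l}\,|U^+\cap B_{2l}|+\om_n(1+c)^nl^n+2b.
\]
For $c$ small, this gives $|U^+\cap B_{2l}|\ge l^{n+1}/C$. Let $s=l^2$, and let $f(z)$ be the average of $1_{U^+}$ over $B_s(z)$. Since $\int_{B_{2l}}|f-1_{U^+}|\le Cs\,\mu_p(B_{3l})\le Cl^{n+2}$, there is $z_0\in B_{2l}$ with $f(z_0)\ge1-Cl$.

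If a unit vector $e$ makes an angle at most $\pi/2-\theta$ with $e_{n+1}$, then $D_e1_{U^+}\ge-\mu_p\mres\{\vartheta>\theta\}$. Hence $\pa_ef\ge-Cb\,s^{-n-1}=-Cl$. It follows that $f(z)\ge1-Cl$ for all $z\in B_{3/4}$ in the cone $z_0+\{y\ge|x|\tan\theta\}$. For such $z$, testing \eqref{xi} with a cut-off between $B_{s/2}(z)$ and $B_s(z)$ gives
\[
\mu_p(B_{s/2}(z))\le\frac Cs\int_{B_s(z)}|1-\chi|+Cb\le Cl\,s^n.
\]
By (F3), $z\notin\spt\mu_p$. So $p$ is constant on this part of the cone, and its value is $\oplus$. The argument for $\ominus$ is symmetric.

\medskip

\noindent{\it Step two}: Call a unit vector $e$ {\it admissible} if its angle with $e_{n+1}$ is at most $\pi/2-\theta-\s/3$. Let $Q_e\subset B_{1/6}$ be the cylinder with axis $\{te:|t|<1/8\}$ and radius $2\s^2$. By \eqref{cones}, Lemma \ref{lem rearr} applies in $Q_e$, with columns parallel to $e$. We attach the index $e$ to the resulting objects.

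On $\{\vartheta\le\theta\}$ we have $\nu\cdot e\ge\sin(\s/3)$. Thus, along a column, consecutive jumps lying in $\{\vartheta\le\theta\}$ move upward in the order $\ominus$, liquid, $\oplus$, and their total weight is at most $2$. If a column over $\B_e$ has $k$ jumps in $\{\vartheta>\theta\}$, then $k\ge1$, and its other jumps have total weight at most $2(k+1)\le4k$. By the area formula $\int k\le b$, and therefore
\[
\beta_e\le b+\frac{4b}{\sin(\s/3)}\lesssim b.
\]
In particular $|Z_e|\le|Q_e|/2$, and the relative isoperimetric inequality in $Q_e$ gives $|Z_e|\lesssim b^{1+1/n}$. The same argument applies to the vertical rearrangement of $p$ in
\[
Q=D_{2/3}\times(-1/4,1/4)\subset B_{3/4}.
\]
So we can fix $V=\s^{-k_0}b^{1+1/n}$, with $k_0=k_0(n)$, such that $|Z_e|\le\s^3V$ for all admissible $e$, and $|\{p\ne p^1\}|\le V$ in $Q$.

\medskip

\noindent{\it Step three}: We show that if $\{q\ne p\}\subset B_{1/6}$ and $|\{q\ne p\}|\le V$, then
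\begin{equation}\label{unconstrained}
\mu_p(B_1)\le\mu_q(B_1)+CV^{1-1/(2n)}+Cb^2.
\end{equation}
By \eqref{halves} and (F1), it suffices to restore the volume of liquid in $H$ at a cost $CV^{1-1/(2n)}+Cb^2$. In this step, energies and volumes are measured in $H$, all rearrangements are vertical, and $Q_s=D_s\times(-1/4,1/4)$.

{\it Removing liquid.} Suppose that $v=|E_q|-|E_p|>0$. Then $v\le V$, and $M(s)=|E_q\cap Q_s|\ge v$ for $s\ge1/4$. Also $|\{q\ne q^1\}|\le CV$ in $Q$, by step two and the properties listed before Lemma \ref{lem rearr}. Since $\int_{1/4}^{1/2}M'/(M+V)\le C\log(1/V)$, there is $s\in(1/4,1/2)$ with
\[
M'(s)\le C\log(1/V)\,(M(s)+V),\qquad\H^n(\{q\ne q^1\}\cap\pa Q_s)\le CV.
\]
Let $1-\tau=\min\{1,V/M(s)\}$, and replace $q$ by $q^\tau$ in $Q_s$. This removes a volume of liquid between $v$ and $CV$. By \eqref{gain}, the cost is at most
\[
CV+2(1-\tau)M'(s)\le CV\log(1/V).
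\]

{\it Adding liquid.} In every case, it remains to add a volume $v'\in[0,CV]$ to a labelling which equals $p$ outside $Q_{1/2}$. We work in the part of $Q$ over $D_{1/20}(\frac35e_1)$, which lies in $H$ and misses $Q_{1/2}$. Let $Q'$ be the part of $Q$ over $D'=D_{1/40}(\frac35e_1)$.

Suppose first that $|E_p\cap Q'|\ge\sqrt V$. Let $X=\varphi(x)\,\eta(y)\,e_{n+1}$, where $\varphi$ is a cut-off between the two disks, and $\eta\in C^1_c(-1/4,1/4)$ satisfies $\eta(y)=y$ for $|y|\le1/8$. By \eqref{cones}, the map ${\rm id}+tX$ adds the volume $t\int_{E_p\cap Q}\varphi\ge t\sqrt V$. So some $t\le C\sqrt V$ adds exactly $v'$. By (F2), the cost is at most $C(b^2t+t^2)\le C(b^2+V)$.

Suppose instead that $|E_p\cap Q'|<\sqrt V$, and let $\rho=V^{1/(2n)}$. The set $Z'=E_p\cup\{p\ne p^0\}$ has volume at most $3\sqrt V$ in $Q'$. By averaging, $D'$ contains a disk of radius $2\rho$ over which $Z'$ has volume at most $C\rho^n\sqrt V=CV$. There is then a concentric disk $D''$, with radius in $(\rho,2\rho)$, such that $Z'$ has area at most $CV/\rho$ over $\pa D''$. Let $\zeta=\dist(\cdot,\pa D'')/\rho$. Over $D''$, put $\ominus$ below $m$, one liquid label between $m$ and $m+t\zeta$, and $\oplus$ above $m+t\zeta$. Some $t\le CV\rho^{-n}=C\sqrt V$ produces a net gain $v'$ of liquid. By \eqref{gain} with $\tau=0$, we have $2\A(m)\le\pi_\#\mu_p$. So the cost is at most
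\[
t\int_{D''}|\nabla\zeta|+\frac{CV}\rho\le\frac{CV}\rho=CV^{1-1/(2n)}.
\]
This proves \eqref{unconstrained}.

\medskip

\noindent{\it Step four}: Let $e$ be admissible. Choose a cylinder coaxial with $Q_e$, of radius in $(\s^2,2\s^2)$, whose lateral boundary meets $Z_e$ in an area at most $V$. Replace $p$ in it by its rearrangement $p^1_e$. By \eqref{gain} and \eqref{unconstrained},
\[
\int_{D_{\s^2}}g_e\le CV^{1-1/(2n)}+Cb^2\lesssim b^{1+1/(4n)}.
\]
Here we used $(1+\frac1n)(1-\frac1{2n})\ge1+\frac1{4n}$, which holds as $n\ge2$. Since $\beta_e\lesssim b$ and $N_e\le3(N_e-2)$ on $\B_e$, the second inequality in \eqref{gain} gives
\begin{equation}\label{bad columns}
\int_{\B_e\cap D_{\s^2}}N_e\lesssim b^{1+1/(8n)}.
\end{equation}

Fix a $\s/10$-net of admissible directions, of cardinality $\lesssim1$. At an ordered point with $\vartheta>\theta+\s$, some $e$ in the net has $\nu\cdot e\le-\s/4$. At a point which is not ordered, some $e$ in the net has $|\nu\cdot e|\ge\s/4$. Columns with $N_e=2$ contain only ordered jumps with $\nu\cdot e>0$, so in both cases the point lies over $\B_e$, up to a null set. By the area formula and \eqref{bad columns},
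\[
\tilt(\theta+\s,\s^2)\le\s^{-k}\,b^{1+1/(8n)}
\]
for some $k=k(n)$. It is enough to take $\alpha\le1/(8n(k+1))$.
\end{proof}

\begin{lemma}\label{lem dichotomy}
There is $\de_0(n)>0$ such that every $\de_0$-film with $\xi_p(B_1)\le\de_0$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\liminf_{r\to0}\tilt(\theta_*,r)=0$;
\item[(b)] for some $r\in(0,1)$, $\mu_p(B_r)<(1+\eta_*)\om_nr^n$ and $\tilt(\theta_*,r)\le\om_nc_*^n/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_0=\theta_*/2$ and $r_0=1$, and define
\[
b_{k+1}=b_k^{1+\alpha},\qquad\theta_{k+1}=\theta_k+b_k^\alpha,\qquad r_{k+1}=b_k^{2\alpha}r_k,\qquad l_k=b_k^{1/(2n+3)}.
\]
Decrease $b_0$ so that $\theta_k\le\theta_*$ and $l_k^{n+3}\le\om_nc_*^n/4$ for all $k$. If $\de_0\le b_0^2$, then $p(r_k\,\cdot)$ is a $b_k^2$-film for all $k$. If $\de_0$ is small, then $\tilt(\theta_0,1)\le b_0$ by \eqref{xi}.

By Lemma \ref{lem step}, $\tilt(\theta_k,r_k)\le b_k$ implies $\tilt(\theta_{k+1},r_{k+1})\le b_{k+1}$, unless $\mu_p(B_r)<(1+\eta_*)\om_nr^n$ for $r=l_kr_k$. In that case $\tilt(\theta_*,r)\le b_k/l_k^n=l_k^{n+3}$, and (b) holds. If that case never occurs, then (a) holds.
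\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sheets}]
Let $z\in K\cap B_{r/2}$, and apply Lemma \ref{lem dichotomy} to $p(z+\frac r2\,\cdot)$. In case (b), Allard's theorem applies. The two labels are constant along the resulting graph, and $\vartheta\le\theta_*$ on a part of it, so $\vartheta\le1/10$ on all of it. Thus, in both cases, the set $\{\vartheta>1/10\}$ has lower density zero at $z$ with respect to $\mu$. By the differentiation theorem for Radon measures, $\vartheta\le1/10$ holds $\mu$-a.e.\ in $B_{r/2}$.

In particular, almost all points of $J_p\cap B_{r/2}$ are ordered. The union of the air chambers other than $U^\pm$ has no perimeter in $B_{r/2}$ and has small volume, so it is null there. Moreover, $1_{U^+}$ and $-1_{U^-}$ are non-decreasing in every direction within an angle $\pi/2-1/10$ of $e_{n+1}$. Since $U^\pm$ are close in $L^1$ to half-balls, they are the regions above and below two Lipschitz graphs as in the statement. Finally, $K=\Om\cap\spt\mu$ is the union of these graphs, since every ordered point lies on $\pa^*U^+\cup\pa^*U^-$.
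\end{proof}

\section{Proof of Theorem \ref{thm pressure}}\label{sec pressure}

\begin{lemma}\label{lem local}
Under the hypotheses of Theorem \ref{thm sheets}, with $\de_1(n)$ possibly smaller,
\[
\l\,r\le C(n)\,r^{-n-1}|E\cap B_r|.
\]
\end{lemma}

\begin{proof}
We may assume that $\l>0$ and, by scaling, that $r=4$. Let $u=u^+-u^-$ on $D_1$. This function is uniformly small if $\de_1$ is small. On $\{u>0\}$ both graphs have constant mean curvature. Subtracting their equations gives
\[
-\Div(A\nabla u)=2\l\quad\mbox{on $\{u>0\}$},\qquad A=\int_0^1\nabla^2\Phi(\nabla u^-+t\nabla u)\,dt,
\]
and $A$ is uniformly elliptic. As $u\ge0$ and $\l>0$, we have $-\Div(A\nabla u)\le2\l$ weakly in $D_1$. By the local boundedness of subsolutions \cite[Theorem 4.1]{HL},
\begin{equation}\label{sup}
u(x)\le C\Big(\fint_{D_t(x)}u+\l t^2\Big)\qquad\mbox{if $D_t(x)\subset D_1$.}
\end{equation}
From now on, disks are centered at an arbitrary $x_0\in D_{1/2}$, and $\rho\le1/2$. Testing the equation with $\varphi^2u$, for a cut-off $\varphi$, gives
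\begin{equation}\label{lower}
\l\int_{D_{\rho/4}}u\le C\int_{D_{\rho/2}}\big(|\nabla u|^2+\rho^{-2}u^2\big).
\end{equation}

Next we use minimality. Let $\rho/2\le s<t\le\rho$, and let $\varphi$ be a cut-off between $D_s$ and $D_t$. Keep the mean $m=(u^++u^-)/2$ fixed, and replace the thickness $u$ by
\[
\tilde u=(1-\varphi)u+a\,\zeta.
\]
Here $\zeta$ is a standard bump of height one supported in $D_{\rho/2}$, and $a\le C\fint_{D_\rho}u$ is chosen so that $\int\tilde u=\int u$. The liquid keeps its labels outside $D_s$, and the bump receives any liquid label. The quantity
\[
\Phi(v+v'/2)+\Phi(v-v'/2)-2\Phi(v)
\]
always lies in $[0,|v'|^2]$, and it is at least $c|v'|^2$ when $|v|,|v'|\le2$. So Lemma \ref{lem compare} gives
\[
\int_{D_s}|\nabla u|^2\le C\int_{D_t}|\nabla\tilde u|^2\le C\int_{D_t\setminus D_s}|\nabla u|^2+\frac C{(t-s)^2}\int_{D_\rho}u^2.
\]
The standard hole-filling iteration yields $\int_{D_{\rho/2}}|\nabla u|^2\le C\rho^{-2}\int_{D_\rho}u^2$. With \eqref{lower}, we obtain
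\begin{equation}\label{quadratic}
\l\int_{D_{\rho/4}}u\le C\rho^{-2}\int_{D_\rho}u^2.
\end{equation}

Let $F(\rho)=(\l\rho^2)^{-1}\fint_{D_\rho}u$, and suppose that $0<F(\rho)\le1$. By \eqref{sup} with $t=\frac\rho2F(\rho)^{1/(n+2)}$, we have $u\le C\l\rho^2F(\rho)^{2/(n+2)}$ on $D_{\rho/2}$. Then \eqref{quadratic}, applied with $\rho/2$, gives
\[
F(\rho/8)\le C\,F(\rho)^{1+2/(n+2)}.
\]
Hence, if the integral of $u$ over the unit disk is at most $c(n)\l$, then $F(8^{-k}/2)\to0$, and so $u(x_0)=0$. Since $x_0$ is arbitrary, $(K,E)$ would be exteriorly collapsed. This is impossible by Theorem \ref{thm KMS}(d), as $\l>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pressure}]
Suppose that $\e_j\to0$ and $\l_j/\e_j\to+\infty$. We pass to subsequences without mention. By Theorem \ref{thm KMS}(a) and $\ell>0$, there is a ball compactly contained in $\Om$ in which the limit of $\mu_j$ is not zero. By Lemma \ref{lem compact}, the canonical labellings $p_j$ of this ball converge to a minimal partition $p$ with $\mu_p\ne0$. At $\mu_p$-a.e.\ point, $p$ blows up to two half-spaces and $\mu_p$ has density two. We take such a point as the origin, and choose the axes and the labels accordingly. Then $\ex(p;B_r)\to0$ as $r\to0$, while $\ex(p_j;B_r)\to\ex(p;B_r)$ for a.e.\ small $r$.

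If $\l_j$ is bounded, Lemma \ref{lem local} applies in a fixed small ball for all large $j$. It gives $\l_j\le C\e_j$, a contradiction.

Suppose then that $\l_j\to+\infty$. Choose $r_j\to0$ so slowly that $\l_jr_j\to\infty$ and $\ex(p_j;B_{r_j})\le\eta_j^2$ for some positive $\eta_j\to0$. We have $\mu_j(B_{r_j/2})\ge c\,r_j^n$. By the Besicovitch covering theorem, there are $z_j\in K_j\cap B_{r_j/2}$ such that
\[
\xi_{p_j}(B_s(z_j))\le\eta_j\,\mu_j(B_s(z_j))\qquad\mbox{for all $s<r_j/2$.}
\]
Translate $z_j$ to the origin and dilate by $\l_j$, so that the pressure becomes $1$. Since $\mu_j=D_y\chi_j+\xi_{p_j}$, for each $s$ we eventually have $\mu_j(B_s)\le3\om_ns^n$, and so $\xi_{p_j}(B_s)\to0$.

Let $\mu_\infty$, $\chi_\infty$, $E_\infty$ and $T_\infty$ be the local limits of $\mu_j$, of $\chi_j$, of the liquid, and of the union of the air chambers other than $U^\pm$. Then $|D\chi_\infty|\le\mu_\infty=D_y\chi_\infty$. So $\chi_\infty$ is a non-decreasing function of $y$ alone, and $\mu_\infty$ is invariant under horizontal translations. By monotonicity, $0\in\spt\mu_\infty$.

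By \eqref{xi}, the tangent planes of $K_j$ become horizontal in measure. Hence the left side of \eqref{EL} tends to zero for every $X$, and $D1_{E_\infty}=0$. Also $D1_{T_\infty}=0$, because the mass of the points which are not ordered tends to zero. Since $\chi_\infty$ is not constant, both $E_\infty$ and $T_\infty$ are null, and $\chi_\infty={\rm sign}\,y$.

Thus, for $r=\de_1/2$, we have $\ex(p_j;B_r)\to0$ and $|E_j\cap B_r|\to0$, while the pressure is $1$. This contradicts Lemma \ref{lem local}.
\end{proof}

\section{Proof of Theorem \ref{thm hull}}\label{sec hull}

We follow the classical argument for stationary varifolds, as in \cite[Theorem 2.9]{KMS2}, but with test fields which do not vanish on the wire.

\begin{lemma}\label{lem ball}
Let $K$ and $E$ be bounded, with $E\subset\Om$ open, $\Om\cap\pa E\subset K=\Om\cap\spt\mu$ and $\mu(\Om)<\infty$, and assume \eqref{EL}. If $\Gamma\subset\cl B_r(z_0)$ and $\l\,|z-z_0|<n$ for all $z\in K$, then $K\cup E\subset\cl B_r(z_0)$.
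\end{lemma}

\begin{proof}
Let $\nu_W$ be the outer normal of $W$. We first show that
\begin{equation}\label{one sided}
\int\Div^KX\,d\mu\le\l\int_{\Om\cap\pa^*E}X\cdot\nu_E\,d\H^n\qquad\mbox{if $X\cdot\nu_W\ge0$ on $\pa W$.}
\end{equation}
Let $d_W$ be the signed distance from $\pa W$, positive in $\Om$. Let $\eta$ be smooth and non-increasing on $[0,\infty)$, with $\eta(0)=1$ and $\eta=0$ on $[1,\infty)$. For small $s$, set
\[
X_s=\eta(d_W/s)\,(X\cdot\nabla d_W)\,\nabla d_W.
\]
Since $X\cdot\nabla d_W\ge-Cd_W$, we have $\Div^KX_s\le C\,1_{\{d_W<s\}}$. The field $X-X_s$ is tangent to $\pa W$. Using it in \eqref{EL} and letting $s\to0$ gives \eqref{one sided}.

Now let $X=f(|z-z_0|)\,(z-z_0)$, cut off far away, where $f\ge0$ is smooth, non-decreasing, and positive exactly on $(r,\infty)$. If $z\in\pa W$ and $z'\in\Gamma$ is a nearest point, then $\nu_W(z)=(z-z')/\de$. Moreover,
\begin{equation}\label{outward}
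(z-z')\cdot(z-z_0)>0\qquad\mbox{whenever $z'\in\Gamma$ and $|z-z_0|>r$.}
\end{equation}
So $X\cdot\nu_W\ge0$ on $\pa W$. Also $\Div^KX\ge nf$.

If $\l>0$, then \eqref{one sided} gives $\int(n-\l|z-z_0|)f\,d\mu\le0$. If $\l\le0$, it gives $\int f\,d\mu\le0$, because
\[
\int_{\Om\cap\pa^*E}X\cdot\nu_E=\int_E\Div X+\int_{\pa W\cap\pa^*E}X\cdot\nu_W\ge0.
\]
In both cases $K\subset\cl B_r(z_0)$.

Finally, suppose that $z\in E\setminus\cl B_r(z_0)$. The outward radial half-line from $z$ misses $K$, and by \eqref{outward} it misses $W$. It is therefore contained in $E$, which is impossible as $E$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hull}]
The case $\l\le0$ follows from Lemma \ref{lem ball}, since $\conv(\Gamma)$ is the intersection of the closed balls containing $\Gamma$.

Let $\e\le1$ and $\l>0$. For $z\in K$ and $s\le\dist(z,W)$, monotonicity gives $e^{-\l s}\om_ns^n\le\psi(\e)\le C$. So, if $\l\le\l_0$ with $\l_0$ small, then $K\cup\Gamma\subset B_L$ for some $L=L(W,\C)$. We may assume that $\l_0L<1$.

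Given a unit vector $e$, let $a=\max_{z\in\Gamma}z\cdot e$, and set
\[
z_0=-e/\l,\qquad r^2=L^2+2a/\l+1/\l^2.
\]
Then $\Gamma\subset\cl B_r(z_0)$, and $\l|z-z_0|<2\le n$ on $K$. By Lemma \ref{lem ball}, every $z\in K\cup E$ has $|z-z_0|^2\le r^2$, and hence $z\cdot e\le a+\l L^2/2$. As $e$ is arbitrary, $K\cup E\subset I_{\l L^2/2}(\conv(\Gamma))$.
\end{proof}

\section{Proof of Theorem \ref{thm interior}}\label{sec interior}

We begin with some facts about minimal partitions. Their blow-ups are conical minimal partitions \cite{Leo}. They also have the {\it elimination property} \cite{TC}: if two chambers fill $B_r(z)$ up to a volume $c(n)r^{n+1}$, then they fill $B_{r/2}(z)$. A {\bf triple point} is a point all of whose neighborhoods meet at least three chambers in positive measure. Near any other point, the interface is empty or is a perimeter minimizing boundary.

Let $\Y$ be the product of $\R^{n-1}$ with the partition of the plane into three sectors of angle $2\pi/3$, carrying distinct air labels. A ball $B_r(z)$ is a {\bf $\tau$-$Y$-ball} for a labelling if the labelling differs there from a rotated copy of $\Y$, centered at $z$, on a volume at most $\tau r^{n+1}$. The next lemma is standard, except perhaps for the statement about the mirror.

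\begin{lemma}\label{lem triple}
{\rm (i)} If an even minimal partition of $B_1$ has a triple point, then for every $\tau>0$ it has arbitrarily small $\tau$-$Y$-balls compactly contained in $B_1\cap H$.

{\rm (ii)} If $\tau$ is small and $B_1$ is a $\tau$-$Y$-ball for a minimal partition, then this partition has a triple point in $B_1$.
\end{lemma}

\begin{proof}
(i) By elimination, a blow-up at a triple point has at least three chambers. Write it as $P\times\R^{n+1-k}$, with $P$ a conical minimal partition of $\R^k$.

If $k\ge3$, then $P$ has a triple point on the unit sphere. Otherwise, the interfaces between the various pairs of chambers would cut the sphere in finitely many disjoint compact sets, at least two of them non-empty. Take a pair of nearest points of two of these sets. Both points are regular, because a minimizing cone contained in a half-space is flat. Frankel's second variation argument \cite{Fra} along the geodesic joining them then gives a contradiction.

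Blowing up at such a triple point lowers $k$. We thus reach $k=2$, where the only possibility is $\Y$. If all the centers of the blow-ups lie on the mirror, this copy of $\Y$ is even. Its spine is then not contained in the mirror, since the reflection cannot preserve each of the three sectors. So one of the centers can be taken off the mirror and, by evenness, in $H$. A diagonal argument concludes the proof.

(ii) Otherwise, there are minimal partitions $p_j\to\Y$ with no triple points. Consider the restriction of $D1_{\{p_j=1\}}$ to the interface between the chambers $1$ and $2$. Locally it equals $D1_{\{p_j=1\}}$ or $0$, so it is curl free. By elimination, away from the spine it converges to $\nu\,\H^n\mres\Pi$, where $\Pi$ is the corresponding half-hyperplane of $\Y$. No mass concentrates on the spine, by Lemma \ref{lem compact}. But $\nu\,\H^n\mres\Pi$ is not curl free.
\end{proof}

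The next lemma says that triple junctions cannot form at bounded pressure. It is a wetting statement, of the kind studied in \cite{KMS3,MNR2}, and the competitor in step one is taken from \cite{KMS3}.

\begin{lemma}\label{lem noY}
Let $(K_j,E_j)$ be generalized minimizers with $\e_j\le1$ and $|\l_j|\le1$. Let $A_j$ be patches with $\mu_j(\pa A_j)=0$, and let $p_j$ be the canonical labelling of $A_j\cap\Om$. Then there is no sequence of $\tau_j$-$Y$-balls $B_{r_j}(z_j)\subset A_j\cap\Om$ for $p_j$ with $r_j\to0$ and $\tau_j\to0$.
\end{lemma}

\begin{proof}
Suppose that there is one. All the balls below lie in $B_{r_j}(z_j)$, so \eqref{density} bounds their energy.

\medskip

\noindent{\it Step one}: There are $\tau,c_1>0$ such that, in any $\tau$-$Y$-ball of radius $s$, a compactly supported change of labelling lowers the energy by $c_1s^n$.

Indeed, in the cross-section of $\Y$, fill with liquid the triangle whose vertices lie on the three rays at distance $t$ from the origin. This replaces an energy $6t$ by $3\sqrt3\,t$. Doing so over a fixed ball of the spine, and closing the prism at cost $O(t^2)$, strictly lowers the energy of $\Y$ when $t$ is small. The claim follows by gluing and lower semicontinuity. We fix $\tau<|B_1|/2$ so small that Lemma \ref{lem triple}(ii) also holds.

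\medskip

\noindent{\it Step two}: There is $\eta>0$, independent of $j$, such that every $\tau$-$Y$-ball contains a $\tau$-$Y$-ball $B$, of some radius $s$, with
\begin{equation}\label{wet ball}
\eta\,s^{n+1}\le|E_j\cap B|\le\tau s^{n+1}.
\end{equation}
The upper bound holds in every $\tau$-$Y$-ball. By Lemmas \ref{lem compact} and \ref{lem triple}, if $\eta$ is small, then a $\tau$-$Y$-ball in which the lower bound fails contains another $\tau$-$Y$-ball of at most half the radius.

This descent must stop. Otherwise, for a fixed $j$, there would be $\tau$-$Y$-balls with radii $s\to0$ shrinking to a point. Choose a small ball around a point of $\Om\cap\pa^*E_j$, whose closure misses the limit point and $\pa A_j$. A smooth deformation in this ball corrects any volume error $O(s^{n+1})$ at cost $O(s^{n+1})$. Then step one contradicts Lemma \ref{lem compare}.

\medskip

\noindent{\it Step three}: Fix $k\ge2$. For large $j$, the ball $B_{r_j}(z_j)$ contains $k$ disjoint $\tau$-$Y$-balls centered on the spine. By step two, it contains $k$ disjoint $\tau$-$Y$-balls satisfying \eqref{wet ball}, with radii $s_1\le\dots\le s_k$. By \eqref{wet ball}, \eqref{density} and compactness in $BV$, the $i$-th ball supports a smooth field $X_i$ with
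\[
|\nabla X_i|\le1,\qquad\int_{E_j}\Div X_i\ge c\,s_i^{n+1},
\]
where $c>0$ does not depend on $j$ or $k$.

Apply step one in the first ball. This changes the volume by at most $Cs_1^{n+1}$. Correct the error in equal parts in the other balls, using the maps ${\rm id}+t_iX_i$ with $|t_i|\le Ck^{-1}(s_1/s_i)^{n+1}$. This is possible when $k$ is large. By \eqref{EL}, the cost is at most
\[
C\sum_{i=2}^k\big(|\l_j|\,|t_i|\,s_i^{n+1}+t_i^2s_i^n\big)\le C\Big(r_j+\frac1k\Big)s_1^n.
\]
For $k$ and then $j$ large, this is less than $c_1s_1^n$, which contradicts Lemma \ref{lem compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm interior}]
The last assertion follows from the first one, by Theorem \ref{thm KMS}(d) and Theorem \ref{thm hull}. To prove the first, suppose that $\e_j\to0$ and $K_j\cap E_j\ne\emptyset$. Let $z_j\in K_j\cap E_j$ be smooth points of $K_j$.

\medskip

\noindent{\it Step one}: We show that $\l_j\to0$, by exchanging air and liquid in the argument of \cite[Theorem 2.8]{KMS2}. Near $z_j$, open a lens of air of volume $t$ between the minimal hypersurface $K_j$ and a perturbation of it. This costs $O(t^2)$. Recover the liquid by pushing $\pa^*E_j$ outward elsewhere, at cost $\l_jt+O(t^2)$. By Lemma \ref{lem compare}, $\l_j\ge0$. So $\l_j\to0$ by Theorem \ref{thm pressure}, and \eqref{density} holds for large $j$.

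\medskip

\noindent{\it Step two}: Assume \eqref{A4}. Let $S$ be a limit given by Theorem \ref{thm KMS}(a), and let $\eta$ be as in \eqref{A4}. Since $\mu_j(\Om)\to2\H^n(S)$, we have $\mu_j(\Om\setminus I_{\eta/4}(S))\to0$. By \eqref{density}, $K_j\subset I_{\eta/2}(S)$ for large $j$. Then also $E_j\subset I_\eta(S)$, since otherwise $E_j$ would contain a portion of $\Om$ of fixed volume.

A loop of $\C$ missing $K_j\setminus E_j$ would meet $E_j$ without meeting $\pa E_j$. It would thus lie in $E_j\subset I_\eta(S)$, which is excluded. So $(K_j\setminus E_j,E_j)\in\KK$. Smooth points are dense in $K_j\setminus E_j$, and this pair has less energy than $(K_j,E_j)$. This contradicts Theorem \ref{thm KMS}(c).

\medskip

\noindent{\it Step three}: Assume $n\le6$. Choose $r_j\to0$ with $\e_j/r_j^{n+1}\to0$, and such that $\mu_j$ does not charge the boundary of the patch defining $p_j=p_{z_j,r_j}$. By \eqref{chart} and \eqref{density}, the $p_j$ are $\k_j$-films with $\k_j\to0$ and bounded energy. By Lemma \ref{lem compact}, a subsequence converges to an even minimal partition $p$, and $0\in\spt\mu_p$.

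The rescaled charts converge to the identity. So, by Lemma \ref{lem triple}(i) and Lemma \ref{lem noY}, $p$ has no triple points. Near the origin it is therefore given by a perimeter minimizing boundary, which is smooth because $n\le6$. If the limit mirror contains the origin, the tangent plane there is orthogonal to the mirror, by evenness. Otherwise the mirror misses a ball around the origin and can be ignored.

Thus we can choose the axes, the labels and a small $\rho>0$ so that Lemma \ref{lem dichotomy} applies to $p_j(\rho\,\cdot)$ for large $j$. Near the origin, $J_{p_j}$ is a hypersurface separating two liquid chambers, so $\vartheta=\pi$ on it. This excludes alternative (a). The density of $\mu_{p_j}$ at the origin is $2$, so \eqref{mono} excludes alternative (b). This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm example}}\label{sec example}

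\begin{proof}[Proof of Theorem \ref{thm example}]
Let $\Gamma_t=\pa D_t\times\{0\}$. For small $s>0$, let $W=I_{s^2}(\Gamma_1\cup\Gamma_s)$. Let $\C$ consist of the embedded loops homotopic in $\Om$ to a meridian of one of the two tubes. Then (A1)--(A3) hold. Take $\e=|B_1|$, and let $(K_s,E_s)$ be any generalized minimizers. We show that they have the stated properties when $s$ is small.

\medskip

\noindent{\it Step one}: We show that $E_s\to B_1$ as $s\to0$. There is a ball $B$ of radius $1+o(1)$ with $\Gamma_1\subset\pa B$ and $|B\setminus W|=\e$. The set $\Om\cap(\pa B\cup\conv(\Gamma_s))$ is spanning, by linking numbers. So Theorem \ref{thm KMS}(c) gives $\psi(\e)\le P(B_1)+o(1)$.

Since $\H^n(\pa W)\to0$, the sets $E_s$ are asymptotically isoperimetric. Hence $|E_s\Delta B_1(z_s)|\to0$ for some $z_s$, and $\mu_s(\Om\setminus I_t(\pa B_1(z_s)))\to0$ for every $t>0$. On the other hand, $K_s$ meets every meridian circle around $\Gamma_1$ with radius in $(s^2,1/4)$. So, for each fixed $t$, the measure $\mu_s(B_t(z))$ is bounded away from zero as $s\to0$, uniformly in $z\in\Gamma_1$. It follows that the distance of $\pa B_1(z_s)$ from each point of $\Gamma_1$ tends to zero, which forces $z_s\to0$.

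In particular, $K_s$ has points near $e_{n+1}$, so $K_s\not\subset\conv(W)$. By Theorem \ref{thm hull}, $\l_s>0$.

\medskip

\noindent{\it Step two}: Testing \eqref{EL} with a fixed field $X$ supported near $e_{n+1}$, with $\int_{B_1}\Div X\ne0$, shows that $\l_s$ is bounded. Since $\mu_s(B_{3/4})\to0$, the monotonicity formula shows that $K_s$ misses the shell $\{1/4\le|z|\le1/2\}$ when $s$ is small. This shell is then contained in $E_s$.

The pair
\[
\big(K_s\cap B_{1/2},\ \Om\cap B_{1/2}\setminus\cl E_s\big)
\]
therefore satisfies \eqref{EL} for the wire $I_{s^2}(\Gamma_s)$, with multiplier $-\l_s<0$. By Lemma \ref{lem ball}, both of its members lie in the flat disk $\conv(\Gamma_s)$. So $E_s$ has full measure in $\Om\cap B_{1/2}$. Since $\Om\cap\pa E_s=\Om\cap\cl(\pa^*E_s)$, we conclude that $\Om\cap B_{1/2}\subset E_s$. Finally, $K_s$ meets the meridians of the small tube, so $K_s\cap E_s\ne\emptyset$.
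\end{proof}

\begin{thebibliography}{KMS3}

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\it Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[BMW]{BMW} S. Becker-Kahn, P. Minter, N. Wickramasekera, On the nature of stationary integral varifolds near multiplicity 2 planes, arXiv:2507.13148.

\bibitem[Bel]{Bel} C. Bellettini, Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via iteration \`a la De Giorgi, {\it Invent. Math.} 240 (2025).

\bibitem[BSV]{BSV} G. Bevilacqua, S. Stuvard, B. Velichkov, Classical solutions to the soap film capillarity problem for plane boundaries, arXiv:2407.09193.

\bibitem[BCG]{BCG} A. Braides, S. Conti, A. Garroni, Density of polyhedral partitions, {\it Calc. Var. Partial Differential Equations} 56 (2017).

\bibitem[Fra]{Fra} T. Frankel, On the fundamental group of a compact minimal submanifold, {\it Ann. of Math.} 83 (1966), 68--73.

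\bibitem[Giu]{Giu} E. Giusti, {\it Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem[GJ]{GJ} M. Gr\"uter, J. Jost, Allard type regularity results for varifolds with free boundaries, {\it Ann. Scuola Norm. Sup. Pisa} 13 (1986), 129--169.

\bibitem[HL]{HL} Q. Han, F. Lin, {\it Elliptic partial differential equations}, 2nd ed., Courant Lecture Notes 1, 2011.

\bibitem[KMS1]{KMS1} D. King, F. Maggi, S. Stuvard, Plateau's problem as a singular limit of capillarity problems, {\it Comm. Pure Appl. Math.} 75 (2022); arXiv:1907.00551.

\bibitem[KMS2]{KMS2} D. King, F. Maggi, S. Stuvard, Collapsing and the convex hull property in a soap film capillarity model, {\it Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 38 (2021); arXiv:2002.06273.

\bibitem[KMS3]{KMS3} D. King, F. Maggi, S. Stuvard, Smoothness of collapsed regions in a capillarity model for soap films, {\it Arch. Ration. Mech. Anal.} 243 (2022); arXiv:2007.14868.

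\bibitem[Leo]{Leo} G. P. Leonardi, Blow-up of oriented boundaries, {\it Rend. Sem. Mat. Univ. Padova} 103 (2000), 211--232.

\bibitem[Mag]{Mag} F. Maggi, {\it Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem[MNR1]{MNR1} F. Maggi, M. Novack, D. Restrepo, Plateau borders in soap films and Gauss' capillarity theory, arXiv:2310.20169.

\bibitem[MNR2]{MNR2} F. Maggi, M. Novack, D. Restrepo, Wetting theorems in capillarity theory, arXiv:2610.19116.

\bibitem[MSS]{MSS} F. Maggi, A. Scardicchio, S. Stuvard, Soap films with gravity and almost-minimal surfaces, {\it Discrete Contin. Dyn. Syst.} 39 (2019).

\bibitem[Nov]{Nov} M. Novack, On the relaxation of Gauss's capillarity theory under spanning conditions, arXiv:2311.05603.

\bibitem[Sim]{Sim} L. Simon, {\it Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem[TC]{TC} I. Tamanini, G. Congedo, Density theorems for local minimizers of area-type functionals, {\it Rend. Sem. Mat. Univ. Padova} 85 (1991), 217--248.

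\end{thebibliography}

\end{document}
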